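\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\cP{{\mathcal{P}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\begin{document}

\title[Intersective polynomials at primes]{Small fractional parts of intersective polynomials at primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\^e and Spencer that a system of polynomials satisfying the necessary local condition is simultaneously small modulo 1, with a power saving, at some prime. A single decomposition of the coefficient matrix replaces both Schmidt's lattice method and the simultaneous approximation theorem for exponential sums over primes.
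\end{abstract}

\maketitle

\section{Introduction}

How close to an integer must a real polynomial come at some argument $n\le N$? For monomials, Vinogradov showed that one can always save a power of $N$, uniformly in the coefficient. Work of Danicic, Cook, Schmidt, Baker and others (see \cite{baker,schmidt}) extended this to systems of polynomials. We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{theorem}\label{th:classical}
Given $d$ and $l$, there is $\theta>0$ such that any $f_1,\ldots,f_l\in\R[x]$ of degree at most $d$ that vanish at $0$ satisfy
\[
\min_{1\le n\le N}\max_{1\le i\le l}\|f_i(n)\|\ll_{d,l}N^{-\theta}.
\]
\end{theorem}

L\^e and Spencer \cite{ls1} replaced the vanishing at $0$ by a condition on roots modulo every integer. In \cite[Theorem 4]{ls2} they went on to restrict the variable to the primes. Our purpose is to give a simpler proof of the latter result, which reads as follows.

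\begin{theorem}[L\^e--Spencer]\label{th:main}
Let $l\ge1$, and let $h=(h_1,\ldots,h_k)^{\mathsf T}$ be a column of polynomials in $\Z[x]$ of degree at most $d$, where $d\ge1$. Assume that
\begin{itemize}
\item[$(*)$] for each $l\times k$ integer matrix $R$ and each integer $q\ge1$, some integer $b$ coprime to $q$ satisfies $R\,h(b)\equiv0\pmod q$.
\end{itemize}
Then there is $\theta=\theta(k,l,d)>0$ such that, for every real $l\times k$ matrix $A$ and every $N\ge2$, the polynomials $(v_1,\ldots,v_l)^{\mathsf T}=Ah$ satisfy
\[
\min_{\substack{p\le N\\ p\ \mathrm{prime}}}\ \max_{1\le i\le l}\|v_i(p)\|\ll N^{-\theta}.
\]
The implied constant depends only on $l$, $d$ and $h$.
\end{theorem}

\begin{example}
The polynomials $h_j=(x-1)^j$, $1\le j\le d$, satisfy $(*)$ with $b=1$. So Theorem \ref{th:classical} remains true with $n$ prime if the $f_i$ vanish at $1$ instead of $0$.
\end{example}

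\begin{remarks}\leavevmode
\begin{itemize}
\item Condition $(*)$ is necessary, as observed in \cite{ls2}. For $l=1$ it does not force the $h_j$ to have a common root to every modulus.
\item Our exponent is $\theta=\frac13\bigl(5(kl+1)C\bigr)^{-2kl-2}$, where $C\ll 4^dl$. It is very small, and we have not tried to optimize it.
\item With integers in place of primes, and Weyl's inequality in place of Lemma \ref{lem:harman}, the same argument proves the result of \cite{ls1} mentioned above, and hence Theorem \ref{th:classical}.
\end{itemize}
\end{remarks}

The proof in \cite{ls2} contains two inductions. The first shows that a large exponential sum over primes in a progression forces simultaneous rational approximations to all the coefficients of the phase. The second is Schmidt's induction on the dimension of a lattice. It requires a normal form for the polynomials, a compatible system of common roots, and a separate treatment of $l=1$. We know of no other proof of the full theorem. Chapman and Chow \cite{cc} built on \cite{ls2} to count the admissible primes for a single polynomial $h$. For an integer variable, refinements of Schmidt's method give far better exponents than ours in many cases \cite{gt-r4,lr,maynard}, and there is a combinatorial approach to Theorem \ref{th:classical} which falls short of a power saving \cite{clr}.

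We need neither induction, and we treat all $l$ alike. By linear algebra we write
\[
A=R/q+B+G,
\]
where $R$ is integral, $B$ is tiny, and every small integer combination of the entries of $G$ is either \emph{exactly zero} or not too close to an integer. One application of $(*)$ supplies a progression on which $R/q$ contributes nothing modulo $1$, and $B$ is negligible on the primes we use. Each phase arising from $G$ then either vanishes identically or has its \emph{leading} coefficient on the minor arcs, so the lower coefficients never have to be examined. The vanishing phases do no harm, because we detect small values with a kernel whose Fourier coefficients are positive.

These devices have precedents. The decomposition is a variant, with two separated scales, of the simplest case of the factorization theorem of Green and Tao \cite[Theorem 1.19]{gt-nil}; see Eberhard \cite[Theorem 6]{eberhard} for that case. Positive Fourier coefficients are a standard tool in recurrence problems. They appear in \cite[Appendix A]{gt-r4} and, together with Linnik's theorem, in \cite{clr-gap}. Choosing a progression after making a rational approximation, and detecting it by additive characters, are ideas used in \cite{ls2}. Our contribution is to show that decomposing $A$ at the outset makes the rest of the machinery unnecessary.

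In Section \ref{sec:lemmas} we quote the two classical facts about primes on which the proof rests; both are also used in \cite{ls2}. Section \ref{sec:weyl} puts the second into a convenient form. The decomposition is constructed in Section \ref{sec:decomposition}, and Theorem \ref{th:main} is deduced in Section \ref{sec:proof}.

\medskip
\noindent\textbf{Notation.} The letter $p$ denotes a prime, and $e(x)=e^{2\pi ix}$. For a vector or matrix, $|\cdot|$ is the largest absolute value of an entry. We identify $l\times k$ matrices with vectors in $\R^{kl}$, so that $\xi\cdot G=\sum_{i,j}\xi_{ij}G_{ij}$.

\section{Preparatory lemmas}\label{sec:lemmas}

The first fact is Linnik's theorem in quantitative form. Some version of it is unavoidable: for $h=x-1$ and $A=1/q$, Theorem \ref{th:main} gives a prime $p\equiv1\pmod q$ bounded by a power of $q$.

\begin{lemma}[Linnik]\label{lem:linnik}
There is an absolute positive integer $L$ such that, whenever $(b,q)=1$ and $X\ge(2q)^L$,
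\[
\sum_{\substack{p\le X\\ p\equiv b\ (\mathrm{mod}\ q)}}\log p\gg\frac{X}{q^2}.
\]
\end{lemma}

This is a weakening of \cite[Corollary 18.8]{ik}. (Higher prime powers contribute $O(X^{1/2})$ there, and bounded $q$ are covered by the prime number theorem for progressions.)

The second fact is the analogue of Weyl's inequality for primes. See \cite[Theorem 3.1]{vaughan} for $j=1$ and \cite[Theorem 1]{harman} for $j\ge2$.

\begin{lemma}[Vinogradov, Harman]\label{lem:harman}
Let $f\in\R[x]$ have degree $j\ge1$ and leading coefficient $\lambda$. Suppose that $(u,s)=1$, $1\le s\le X$ and $|s\lambda-u|<1/s$. Then, for $X\ge2$ and $\epsilon>0$,
\[
\sum_{p\le X}(\log p)\,e(f(p))\ll_{j,\epsilon}
\begin{cases}
X(\log X)^4\bigl(s^{-1/2}+X^{-1/5}+(s/X)^{1/2}\bigr), & j=1,\\[3pt]
X^{1+\epsilon}\bigl(s^{-1}+X^{-1/2}+sX^{-j}\bigr)^{4^{1-j}}, & j\ge2.
\end{cases}
\]
\end{lemma}

\section{A Weyl-type estimate in progressions}\label{sec:weyl}

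\begin{lemma}\label{lem:weyl}
Let $f\in\R[x]$ have leading coefficient $\lambda$, with $1\le\deg f\le d$. Let $q\ge1$ and $b$ be integers, and let $X\ge2$. Then there is an integer $s\ge1$ such that, for all $\epsilon>0$,
\[
\|sq\lambda\|\le qX^{-1/2}
\qquad\text{and}\qquad
\sum_{\substack{p\le X\\ p\equiv b\ (\mathrm{mod}\ q)}}(\log p)\,e(f(p))\ll_{d,\epsilon}X^{1+\epsilon}s^{-4^{-d}}.
\]
\end{lemma}

\begin{proof}
The indicator of the progression is $q^{-1}\sum_{t=1}^qe(t(p-b)/q)$. So for some integer $t$, our sum is bounded in modulus by
\[
\Bigl|\sum_{p\le X}(\log p)\,e\bigl(f(p)+tp/q\bigr)\Bigr|.
\]
Let $\lambda'$ be the coefficient of $x^{\deg f}$ in $f(x)+tx/q$, so that $q\lambda'\equiv q\lambda\pmod1$. By Dirichlet's theorem there are coprime $u,s$ with $1\le s\le X^{1/2}$ and $|s\lambda'-u|<X^{-1/2}$. This gives the first assertion. The second is trivial if $s=1$. If $s>1$, then $\lambda'\ne0$, and it follows from Lemma \ref{lem:harman} because $s\le X^{1/2}$.
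\end{proof}

\section{A decomposition result}\label{sec:decomposition}

This section involves neither primes nor polynomials.

\begin{proposition}\label{prop:split}
Let $n$ and $C$ be positive integers. There is $c=c(n,C)>0$ such that the following holds for $N\ge N_0(n,C)$. For each $\alpha\in\R^n$ there are positive integers $q,M,X$ with
\[
q\le M,\qquad N^c\le M,\qquad M^C\le X\le N,
\]
and a decomposition $\alpha=a/q+\beta+\gamma$ with $a\in\Z^n$, such that
\begin{enumerate}
\item[(i)] $|\beta|\le X^{-C}$;
\item[(ii)] if $\xi\in\Z^n$, $|\xi|\le M^C$ and $\|\xi\cdot\gamma\|\le X^{-1/4}$, then $\xi\cdot\gamma=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E=5(n+1)C$, $c=E^{-2n-2}$ and $T_j=\lfloor N^c\rfloor^{E^j}$. Then $T_{2n+2}\le N$, and we may assume that $T_0\ge\max(2,n!)$. For $0\le r\le n+1$, call $\xi\in\Z^n$ a \emph{relation of level $r$} if
\[
|\xi|\le T_r\qquad\text{and}\qquad\|\xi\cdot\alpha\|\le1/T_{2n+2-r}.
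\]
Both conditions weaken as $r$ grows. Take the largest $r$ for which there are $r$ linearly independent relations $\xi_1,\ldots,\xi_r$ of level $r$; thus $0\le r\le n$. By maximality, \emph{every relation of level $r+1$ lies in their span}.

Set $U=T_r$, $V=T_{2n+1-r}$, $M=U^{n+1}$ and $X=V^8$. Then
\begin{equation}\label{eq:sizes}
N^c\le M,\qquad M^{C+2}\le U^E\le V\le X\le V^E\le N.
\end{equation}
The two bounds defining level $r$ are $U$ and $V^{-E}$, and those defining level $r+1$ are $U^E$ and $V^{-1}$.

Complete the rows $\xi_1,\ldots,\xi_r$ to an invertible $n\times n$ matrix $P$ by adding standard basis vectors, and put $q=|\det P|\le n!\,U^n\le M$. By Cramer's rule, $qP^{-1}$ is integral and $|P^{-1}y|\le M|y|$ for all $y\in\R^n$. Since the $\xi_i$ have level $r$, we can write
\[
P\alpha=z+\delta+\tau,\qquad z\in\Z^n,\quad|\delta|\le V^{-E},\quad\tau_1=\cdots=\tau_r=0.
\]
Define $a=qP^{-1}z$, $\beta=P^{-1}\delta$ and $\gamma=P^{-1}\tau$. Then $\gamma$ is orthogonal to $\xi_1,\ldots,\xi_r$. Also $|\beta|\le V^{1-E}\le X^{-C}$, which is (i).

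Let $\xi$ be as in (ii). By \eqref{eq:sizes} we have $|q\xi|\le M^{C+1}\le U^E$ and, as $M\ge n+1$,
\[
\|q\xi\cdot\alpha\|\le q|\xi\cdot\beta|+q\|\xi\cdot\gamma\|\le(n+1)M^{C+1}V^{-2}\le V^{-1}.
\]
So $q\xi$ is a relation of level $r+1$. It therefore lies in the span of $\xi_1,\ldots,\xi_r$, and $\xi\cdot\gamma=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section implied constants may depend on $l$, $d$ and $h$. Put
\[
C=4^d(l+4)+2L+3,
\]
let $c=c(kl,C)$ be given by Proposition \ref{prop:split}, and take $\theta=c/3$. The theorem is trivial for bounded $N$, so let $N$ be large. Applying the proposition to $A\in\R^{kl}$, we obtain $q,M,X$ and
\[
A=R/q+B+G,
\]
where $R$ is integral, $|B|\le X^{-C}$, and $G$ satisfies (ii). Since $M\ge N^c$, we may assume that $M$ is large, and in particular that it exceeds the absolute values of all the coefficients of the $h_j$.

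By $(*)$, choose $b$ coprime to $q$ with $R\,h(b)\equiv0\pmod q$. Let $\cP$ be the set of primes $p\le X$ with $p\equiv b\pmod q$. As $(2q)^L\le M^C\le X$, Lemma \ref{lem:linnik} gives
\begin{equation}\label{eq:W}
W:=\sum_{p\in\cP}\log p\gg XM^{-2}.
\end{equation}
Write $g=(g_1,\ldots,g_l)^{\mathsf T}=Gh$. For $p\in\cP$, the vector $R\,h(p)/q$ is integral and $|B\,h(p)|\ll X^{d-C}\le M^{-1}$. Hence
\begin{equation}\label{eq:reduce}
\|v_i(p)\|\le\|g_i(p)\|+O(M^{-1})\qquad(p\in\cP,\ 1\le i\le l).
\end{equation}
To make the $\|g_i(p)\|$ small, we consider the sums
\[
S(m)=\sum_{p\in\cP}(\log p)\,e(m\cdot g(p)).
\]

\noindent\textbf{Claim.} \emph{If $m\in\Z^l$ and $|m|\le M$, then either $S(m)=W$ or $S(m)\ll WM^{-l-1}$.}

\medskip
Let $f=m\cdot g=\sum_{i,j}m_iG_{ij}h_j$. If $f=0$, then $S(m)=W$. Next, $f$ is not a non-zero constant. Otherwise $1$ would lie in the real span of the $h_j$, hence in their rational span, and some integer combination of the $h_j$ would be a non-zero constant, contrary to $(*)$.

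There remains the case $1\le\deg f\le d$. The leading coefficient of $f$ is then $\xi\cdot G\ne0$, where $\xi_{ij}$ is $m_i$ times the coefficient of $x^{\deg f}$ in $h_j$. Thus $\xi$ is integral and $|\xi|\le M^2$. Lemma \ref{lem:weyl}, with $\epsilon=c$, provides $s\ge1$ such that
\[
\|sq\xi\cdot G\|\le qX^{-1/2}\le X^{-1/4}
\qquad\text{and}\qquad
S(m)\ll X^{1+c}s^{-4^{-d}}.
\]
Since $sq\xi\cdot G\ne0$, property (ii) forces $M^C<|sq\xi|\le sM^3$, and so $s>M^{4^d(l+4)}$. As $X^c\le N^c\le M$, we get $S(m)\ll XM^{-l-3}$. The claim now follows from \eqref{eq:W}.

\medskip
Finally, by the binomial theorem,
\[
K(y):=\prod_{i=1}^l\cos^{2M}(\pi y_i)=\sum_{|m|\le M}w_m\,e(m\cdot y),
\qquad
w_m=\prod_{i=1}^l4^{-M}\binom{2M}{M+m_i}.
\]
The $w_m$ are positive and sum to $1$. The largest is $w_0$, so $w_0\ge(3M)^{-l}$. Using $S(0)=W$, and discarding the other terms with $S(m)=W$, which are positive, we deduce from the claim that
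\[
\sum_{p\in\cP}(\log p)\,K(g(p))=\sum_{|m|\le M}w_m\operatorname{Re}S(m)\ge w_0W-O(WM^{-l-1})\gg WM^{-l}.
\]
Therefore $K(g(p))\gg M^{-l}$ for some $p\in\cP$. On the other hand, $\cos^2\pi t\le1-4\|t\|^2$ for all real $t$, so $K(y)\le\exp(-4M\|y_i\|^2)$ for each $i$. It follows that $\|g_i(p)\|^2\ll(\log M)/M$ for each $i$. By \eqref{eq:reduce}, this prime $p\le X\le N$ satisfies
\[
\max_{1\le i\le l}\|v_i(p)\|\ll M^{-1/3}\le N^{-\theta},
\]
and Theorem \ref{th:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{baker} R. C. Baker, \emph{Diophantine inequalities}, London Math. Soc. Monographs (N.S.) 1, Clarendon Press, Oxford, 1986.

\bibitem{cc} J. Chapman and S. Chow, \emph{Arithmetic Ramsey theory over the primes}, arXiv:2401.09404.

\bibitem{clr} E. Croot, N. Lyall and A. Rice, \emph{A purely combinatorial approach to simultaneous polynomial recurrence modulo 1}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3231--3238.

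\bibitem{clr-gap} E. Croot, N. Lyall and A. Rice, \emph{Polynomials and primes in generalized arithmetic progressions (revised version)}, arXiv:1310.5275.

\bibitem{eberhard} S. Eberhard, \emph{The abelian arithmetic regularity lemma}, arXiv:1606.09303.

\bibitem{gt-r4} B. Green and T. Tao, \emph{New bounds for Szemer\'edi's theorem, II: A new bound for $r_4(N)$}, in: Analytic number theory, Cambridge Univ. Press, 2009, 180--204.

\bibitem{gt-nil} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{harman} G. Harman, \emph{Trigonometric sums over primes I}, Mathematika \textbf{28} (1981), 249--254.

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{ls1} T. H. L\^e and C. V. Spencer, \emph{Intersective polynomials and Diophantine approximation}, Int. Math. Res. Not., doi:10.1093/imrn/rns242.

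\bibitem{ls2} T. H. L\^e and C. V. Spencer, \emph{Intersective polynomials and Diophantine approximation, II}, arXiv:1309.2259.

\bibitem{lr} N. Lyall and A. Rice, \emph{A quantitative result on Diophantine approximation for intersective polynomials}, Integers \textbf{15A} (2015), A12.

\bibitem{maynard} J. Maynard, \emph{Simultaneous small fractional parts of polynomials}, arXiv:2011.12275.

\bibitem{schmidt} W. M. Schmidt, \emph{Small fractional parts of polynomials}, CBMS Regional Conference Series in Math. 32, Amer. Math. Soc., 1977.

\bibitem{vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.

\end{thebibliography}

\end{document}
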